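\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wass}{\mathbb{W}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\mathfrak{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{A-\arabic{assu}}
\numberwithin{equation}{section}

\title{Non-convex McKean--Vlasov diffusions: sharp asymptotics of the first exit-time and failure of Kramers' law at a saddle}
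\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small-noise exit problem for a reversible McKean--Vlasov diffusion in $\R^d$ whose potentials need not be convex. For a domain whose closure is attracted to a local minimizer, the rescaled exit-time is shown to be exponential, up to an exponentially small error in total variation and in every moment. We compute its prefactor, which is not that of the effective potential.

We then treat the exit through the saddle of a double well, where the mass that has escaped modifies the barrier. Three regimes occur. The exit-time may remain exponential. It may concentrate at an explicit deterministic time, shorter than the Eyring--Kramers time by a factor of order $\sigma^2$. Finally, Kramers' law may fail, even for the quartic double well with quadratic interaction.
\end{abstract}

\section{Introduction}

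Let $X$ be the McKean--Vlasov, or self-stabilizing, diffusion
\begin{equation}\label{sde}
\mathrm{d}X_t=\sigma\dd B_t-\nabla U_t(X_t)\dd t,\qquad U_t:=V+F*\mu_t,\qquad X_0=x_{\rm init}\in\R^d,
\end{equation}
where $B$ is a Brownian motion, $\mu_t$ is the law of $X_t$, $V$ is the confinement potential and $F$ is the interaction potential. We put $\eps:=\sigma^2/2$ and study, as $\eps\to0$, the exit-time
\[
\tau:=\inf\{t\ge0: X_t\notin\D\}.
\]

Aleksian and Tugaut \cite{AT} proved, without convexity, that $\eps\log\tau$ converges in probability to a constant (Kramers' law) when $\overline\D$ is attracted to a local minimizer. Their open questions include the limit of $\eps\log\E\tau$ (Arrhenius' law), the exponential limit law, the prefactor, the case of a saddle on $\partial\D$, and the behaviour of $\mu_t$ on exponential time scales. We answer the first three in the setting of their theorem, with slightly more smoothness for the explicit prefactor. We treat the last two for double wells, where the answer is qualitatively different from the linear one.

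\subsection{Organization of the paper}

The remainder of this section fixes the setting. Section~\ref{s:main} states the theorems, gives examples and discusses earlier work. The intermediate results are collected in Section~\ref{s:int}. The theorems are deduced from them in Section~\ref{s:pmain}, and they are proved in Section~\ref{s:pint}.

\subsection{Assumptions}

The following three assumptions hold throughout.

\begin{assu}\label{A1}
The potentials $V,F$ are $C^2$, with Hessians of at most polynomial growth. The function $F$ is radial and $F(0)=0$. For some $\theta_1>\theta_2>0$, we have $\nabla^2V\succeq\theta_1{\rm Id}$ outside a ball and $\nabla^2F\succeq-\theta_2{\rm Id}$ everywhere.
\end{assu}

\begin{assu}\label{A2}
The solution of $\dot\gamma=-\nabla V(\gamma)$, $\gamma_0=x_{\rm init}$, converges to a critical point $a$ of $V$. The matrices $\nabla^2V(a)$ and $A:=\nabla^2V(a)+\nabla^2F(0)$ are positive definite.
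\end{assu}

\begin{assu}\label{A3}
The set $\D$ is bounded, is the interior of its closure, and contains $a$ and the path $\gamma$.
\end{assu}

We normalise $V(a)=0$. The \emph{effective potential} is $W:=V+F(\cdot-a)$, so that $W(a)=0$ and $\nabla^2W(a)=A$. Let $\B$ be the basin of attraction of $a$ for $-\nabla W$, and let $H^*:=\inf_{\partial\B}W\in(0,\infty]$.

Assumptions \ref{A1} and \ref{A2} are those of \cite{AT}. Our first theorem also assumes $\overline\D\subset\B$. This inclusion and the mild regularity in \ref{A3} are how we read the domain hypotheses of \cite{AT}, which relies on the Freidlin--Wentzell theorem for $\D$ and its enlargements. We do not need $\D$ to be stable under the flow.

A \emph{double well} is a $C^2$ function $\Psi$, tending to $+\infty$ at infinity, with exactly three critical points, all non-degenerate, two of which are local minimizers. The third one, $z$, is then a saddle of index one. The set $\{\Psi<\Psi(z)\}$ has two components, the \emph{wells}, whose closures meet only at $z$. The results on saddles use the next assumption.

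\begin{assu}\label{A4}
$W$ is a double well, with minimizers $a,b$ and saddle $z$.
\end{assu}

We need to describe the landscape once a fraction $p$ of the mass has changed wells.

\begin{defn}
A \emph{branch} is a continuous map $p\mapsto(a_p,b_p)$ on an interval $[0,\bar p)$, $0<\bar p\le1$, with $(a_0,b_0)=(a,b)$ and the following properties. Put
\[
\nu_p:=(1-p)\delta_{a_p}+p\delta_{b_p},\qquad W_p:=V+F*\nu_p .
\]
Then $W_p$ is a double well with minimizers $a_p,b_p$. Moreover, for $p>0$, the Hessian at $(a_p,b_p)$ of
\[
E_p(x,y):=(1-p)V(x)+pV(y)+p(1-p)F(x-y)
\]
is positive definite. We write $z_p$ for the saddle of $W_p$, $C_p$ for the closure of the well of $a_p$, and
\[
H(p):=W_p(z_p)-W_p(a_p).
\]
\end{defn}

Under \ref{A4}, a branch always exists for small $\bar p$. Indeed, the equations
\[
\nabla V(a_p)+p\nabla F(a_p-b_p)=0,\qquad \nabla V(b_p)+(1-p)\nabla F(b_p-a_p)=0
\]
have at $p=0$ a block triangular Jacobian, with diagonal blocks $\nabla^2V(a)$ and $\nabla^2W(b)$. So they have a unique $C^1$ solution near $p=0$. The condition on $E_p$ holds for small $p$ because
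\begin{equation}\label{hess}
\nabla^2E_p(a_p,b_p)\big[(v,w/\sqrt p)\big]\xrightarrow[p\to0]{}\nabla^2V(a)[v]+\nabla^2W(b)[w],
\end{equation}
where $S[v]:=\langle v,Sv\rangle$. Differentiation at $p=0$ gives $H'(0)=K(z)-K(a)$, with
\begin{equation}\label{K}
K(x):=\partial_pW_p(x)\big|_{p=0}=F(x-b)-F(x-a)+\big\langle\nabla F(x-a),\nabla^2V(a)^{-1}\nabla F(a-b)\big\rangle .
\end{equation}

\begin{defn}
Fix a branch, and suppose that $b_p\notin\overline\D$ for all $p<\bar p$. We call $\D$ a \emph{transition domain} if $C_p\subset\D$ for all $p<\bar p$. We call it a \emph{basin domain} if it is the intersection of $\B$ with an open ball containing $C_0$.
\end{defn}

In the first case $\tau$ is the transition time to the other well. In the second case $z\in\partial\D$. The conditions for $p>0$ follow from those for $p=0$ after decreasing $\bar p$.

\subsection{Existence of the process and first estimates}

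Throughout, $\es$ stands for any quantity bounded in absolute value by $e^{-c/\eps}$ for small $\eps$, for some \emph{rate} $c>0$. The rates, and the symbols $o$ and $O$, are uniform in the times and starting points under consideration and in $p$ on compact sets. We put
\[
\ell:=\eps^{-2},\qquad \omega:=\exp(-\eps^{-3/2}).
\]

By \cite[Theorem 2.13]{HIP}, as adapted in \cite[Section 1.3]{AT}, equation \eqref{sde} has a unique strong solution, and $\sup_{\sigma\le1}\sup_{t\geq0}\E|X_t|^n<\infty$ for every $n$. (The growth exponent used there can be taken arbitrarily large.) For measures with such moment bounds,
\begin{equation}\label{lip}
\|F*\mu-F*\nu\|_{C^1(B_R)}\le C_R\,\Wass(\mu,\nu),
\end{equation}
and convergence in $\Wass$ implies convergence of $F*\mu$ in $C^2_{\rm loc}$.

We also have $\langle x,\nabla U_t(x)\rangle\ge c|x|^2-C$. So $\Phi=e^{c|x|^2/4\eps}$ satisfies $\mathcal L_t\Phi\le-\Phi+e^{C'/\eps}$, where $\mathcal L_t:=\eps\Delta-\nabla U_t\cdot\nabla$. By It\^o's formula, for every $L$ there is $R$ such that
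\begin{equation}\label{tail}
\Prob\Big(\sup_{t\le e^{(L+1)/\eps}}|X_t|\ge R\Big)\le e^{-1/\eps}.
\end{equation}

Finally, the large deviations principle \cite[Theorem 3.4]{HIP}, \cite[Section 1.4]{AT} has a good rate function vanishing only at $\gamma$. Hence, for fixed $T,\delta>0$,
\begin{equation}\label{ldp}
\Prob\Big(\sup_{t\le T}|X_t-\gamma_t|>\delta\Big)=\es .
\end{equation}

\section{Main results}\label{s:main}

\subsection{Exit-time}

For a bounded open set $O$ and $U\in C^2$, let $\lambda(O,U)=\lambda_1(O,U)\le\lambda_2(O,U)\le\cdots$ be the Dirichlet eigenvalues of $-\eps\Delta+\nabla U\cdot\nabla$ in $O$. If $\lambda_1$ is simple, with eigenfunction $\phi\ge0$, the quasi-stationary distribution has density proportional to $\phi e^{-U/\eps}$. Started from it, the linear diffusion with potential $U$ leaves $O$ at an exponential time of parameter $\lambda(O,U)$ and at an independent point \cite{LLLP}. We denote the law of this point by $\varrho(O,U)$, and set
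\[
\lambda_\eps:=\lambda(\D,U_{2\ell}),\qquad \varrho_\eps:=\varrho(\D,U_{2\ell}).
\]
When $V$ is $C^3$ near $a$, we also define
\begin{equation}\label{G}
\begin{aligned}
m&:=-\tfrac12\nabla^2V(a)^{-1}\,\nabla\big[\tr(A^{-1}\nabla^2V)\big](a),\\
G(x)&:=\tfrac12\tr\big(A^{-1}(\nabla^2F(x-a)-\nabla^2F(0))\big)-\langle\nabla F(x-a),m\rangle .
\end{aligned}
\end{equation}

\begin{thm}\label{T1}
Assume $\overline\D\subset\B$, and let $H_\D:=\min_{\partial\D}W$.
\begin{enumerate}
\item \emph{Exponential law.} We have
\[
\big\|{\rm Law}(\lambda_\eps\tau,X_\tau)-\Exp(1)\otimes\varrho_\eps\big\|_{\rm TV}=\es,\qquad \E(\lambda_\eps\tau)^n=n!+\es\quad\text{for each }n\ge1 .
\]
\item \emph{Arrhenius' law and exit-location.} We have $\eps\log\E\tau\to H_\D$. If $N\subset\partial\D$ is closed and $\min_NW>H_\D$, then $\Prob(X_\tau\in N)=\es$.
\item \emph{Prefactor.} If $V$ is $C^3$ near $a$ and $\partial\D$ is $C^2$, then
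\[
\E\tau\sim\frac{(2\pi\eps)^{d/2}}{\sqrt{\det A}}\left(\int_{\partial\D}|\nabla W|\,e^{-G}\,e^{-W/\eps}\dd S\right)^{-1}.
\]
\end{enumerate}
\end{thm}

Thus, if $W|_{\partial\D}$ has a unique minimizer $y$, replacing $\mu_t$ by $\delta_a$ gives a mean exit-time that is wrong by the factor $e^{G(y)}$.

Unbounded domains with $\overline\D\subset\B$ and $H_\D<\infty$ are covered too, as far as the total variation estimate is concerned. Indeed, for large $R$, item 2 shows that the exit-times from $\D$ and from $\D\cap B_R$ coincide with probability $1-\es$.

\subsection{Exit through a saddle point}

Assume \ref{A4} and fix a branch. When $W(b)<W(a)$, let
\[
p_*:=\bar p\wedge\inf\{p<\bar p:\ W_p(b_p)\ge W_p(a_p)\}>0,\qquad M(u):=\max_{0\le p\le u}H(p).
\]
We call the branch \emph{complete} if $p_*=1$, or if $p_*<\bar p$ and $W_p(b_p)>W_p(a_p)$ for all $p$ slightly larger than $p_*$. Let $Q_\eps(u)$ be the quantile of order $u$ of $\tau$.

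\begin{thm}\label{T2}
Assume \ref{A4} and $W(b)<W(a)$, and let $\D$ be a transition domain. Then
\[
\eps\log Q_\eps(u)\to M(u)\qquad\text{for every }u\in(0,p_*).
\]
If the branch is complete, then $\eps\log\tau$ converges in law to $M(\Xi\wedge p_*)$, where $\Xi$ is uniform on $(0,1)$.
\end{thm}

The next theorem separates the regimes by conditions at $p=0$. Let $-\beta$ be the negative eigenvalue of $\nabla^2W(z)$, and put
\[
k_\eps:=\frac\beta{2\pi}\sqrt{\frac{\det A}{|\det\nabla^2W(z)|}}\;e^{-G(z)}\,e^{-H(0)/\eps}.
\]

\begin{thm}\label{T3}
Assume \ref{A4} and that $V$ is $C^3$ near $a$. Let $\D$ be a transition domain or a basin domain.
\begin{enumerate}
\item \emph{Exponential regime.} If $W(b)>W(a)$, then item 1 of Theorem~\ref{T1} holds. Moreover, $\lambda_\eps\sim k_\eps$ for a transition domain and $\lambda_\eps\sim2k_\eps$ for a basin domain.

\item \emph{Deterministic regime.} If $W(b)<W(a)$ and $H'(0)<0$, put
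\[
T_\eps:=\frac{\eps}{|H'(0)|\,k_\eps}.
\]
For every $\delta>0$ and every $u\in(0,p_*)$ such that $H<H(0)$ on $(0,u]$, in particular for all small $u$,
\[
\Prob\big(\tau\le(1-\delta)T_\eps\big)\to0,\qquad\liminf_{\eps\to0}\Prob\big(\tau\le(1+\delta)T_\eps\big)\ge u .
\]
Moreover, $\tau/T_\eps\to1$ in probability in each of the following cases:
\begin{enumerate}
\item the branch is complete and $H<H(0)$ on $(0,p_*]\cap(0,\bar p)$;
\item $d=1$ and $F$ is strictly convex. In this case $H'(0)<0$ holds automatically.
\end{enumerate}

\item \emph{Failure of Kramers' law.} Let $W(b)<W(a)$ and $H'(0)>0$. Suppose that $\D$ is a transition domain, or a basin domain with $z_p\in\D$ for all small $p>0$. Then $\eps\log Q_\eps(u)\to H(u)$ for all small $u>0$, so $\eps\log\tau$ does not converge in probability to a constant.

If instead $\D$ is a basin domain with $z_p\notin\overline\D$ for all small $p>0$, then $\eps\log\tau\to H(0)$ in probability.
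\end{enumerate}
\end{thm}

The mechanism is that the escaped mass initially obeys $\dot p\approx k_\eps e^{-H'(0)p/\eps}$. A mass of order $\eps$ is therefore enough to change the rate. If $H'(0)<0$, this equation blows up at time $T_\eps$.

\subsection{Control of the law}

\begin{thm}\label{T4}
\begin{enumerate}
\item For $0<h<H^*$, uniformly in $t\in[2\ell,e^{h/\eps}]$,
\begin{equation}\label{frozen}
\Wass^2(\mu_t,\delta_a)\le C\eps,\qquad\Wass(\mu_t,\mu_{2\ell})=\es .
\end{equation}
Under \ref{A4} with $W(b)>W(a)$, this holds for every $h>0$.
\item Assume \ref{A4} and $W(b)<W(a)$. Let $\mathsf p(h):=p_*\wedge\inf\{p<\bar p:H(p)>h\}$, and let $h>0$ be a continuity point of $\mathsf p$. If $\mathsf p(h)<p_*$, or if the branch is complete with $p_*<1$, then
\[
\Wass\big(\mu_{e^{h/\eps}},\nu_{\mathsf p(h)}\big)\to0 .
\]
\end{enumerate}
\end{thm}

In item 2 we have $H^*=H(0)$, and $\mathsf p(h)>0$ for $h>H(0)$. So the threshold $H^*$ in item 1 cannot be increased in general.

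\subsection{Examples}

Take $V(x)=(x^2-1)^2/4$, $a=-1$ and $F(x)=\alpha x^2/2$ with $\alpha>-2$. Then
\[
G(x)=-\frac{3\alpha(x+1)}{2(2+\alpha)},\qquad W'(x)=(x+1)(x^2-x+\alpha).
\]
For $0<\alpha<1/4$, $W$ is a double well and we are in the exponential regime.

Now let $-2<\alpha<0$. For $s\in[-1,1]$, the polynomial $x^3-(1-\alpha)x-\alpha s$ has three simple roots $a(s)<z(s)<b(s)$, and the outer ones decrease with $s$. Hence $p=(s-a(s))/(b(s)-a(s))$ increases from $0$ to $1$. This parametrises a branch with $\bar p=1$, for which $s$ is the mean of $\nu_p$. Indeed,
\[
\nabla^2E_p[(v,w)]=(1-p)W_p''(a_p)v^2+pW_p''(b_p)w^2-\alpha\big((1-p)v+pw\big)^2
\]
is positive definite. The derivatives in $s$ of $H$ and of $W_p(b_p)-W_p(a_p)$ are $-\alpha(z_p-a_p)>0$ and $-\alpha(b_p-a_p)>0$. By symmetry $p_*=1/2$, and the branch is complete. For large $R$, $\D=(-R,\sqrt{(1-\alpha)/3})$ is a transition domain, and
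\[
\eps\log\tau\ \Longrightarrow\ H(\Xi\wedge\tfrac12).
\]
Half of this law is spread over $[H(0),(1-\alpha)^2/4]$. The other half is an atom at the right endpoint.

In any dimension, let $V$ be a double well in which $a$ is the higher minimizer, and let $F=\alpha F_0$ with $\alpha>0$ small. The implicit function theorem gives a complete branch with $p_*=1$. If $d=1$ and $a<z<b$ now denote the critical points of $V$, then \eqref{K} gives, up to $o(\alpha)$,
\[
H'(0)=\alpha\big(F_0(b-z)-F_0(z-a)-F_0(b-a)\big),\qquad
\partial_pz_p|_{p=0}=-\alpha\frac{F_0'(b-z)+F_0'(z-a)}{|V''(z)|}.
\]
A compactly supported $F_0$ can make the first quantity positive and the second negative. So Kramers' law can also fail when the saddle lies exactly on $\partial\D$.

\subsection{Comparison to previous results}

Herrmann, Imkeller and Peithmann \cite{HIP} obtained the Kramers and Arrhenius laws under convexity. Tugaut gave other proofs of Kramers' law, in particular by freezing the law and coupling \cite{T16}. Convexity was removed in \cite{AT}. Aleksian and Villeneuve \cite{AV} then covered non-reversible drifts and non-constant diffusion matrices, with only a lower bound on $\E\tau$ in the McKean--Vlasov case. All these results are on the logarithmic scale and exclude saddles. According to \cite{AT}, the exponential law was open even for convex potentials.

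Tugaut \cite{T18} showed that $\mu_t$ need not remain near $\delta_a$ when $a$ is not the global minimizer of $W$. Monmarch\'e and Reygner \cite{MR} studied the local stability of stationary solutions when it is. Theorem~\ref{T4} describes when the law leaves and where it goes.

Related phenomena are known in other models. Barriers that depend on the solution appear in the work of Freidlin and Koralov on quasi-linear equations \cite{FK}. Mass exchange between two narrow peaks at Kramers rates appears in the work of Herrmann, Niethammer and Vel\'azquez on a constrained Fokker--Planck equation \cite{HNV}. Deterministic transition times occur under slow external forcing; see Landim and Lee \cite{LL} and the references there. Equation \eqref{sde} has no external forcing.

Our linear tools are classical. The exponential law is due to Day \cite{Day}, and sharp prefactors are in \cite{BEGK,HN,LPN}. We use the localisation formula as in \cite{Simon}, the test functions and slicing of \cite{BEGK}, and quasi-stationary distributions as in \cite{LLLP}. We include these arguments because we need them for $C^2$ potentials depending on $\eps$. The symmetrisation in our coupling is standard for granular media equations, see e.g.\ \cite{CGM}. The shift $\eps m$ was found for one-dimensional stationary measures by Herrmann and Tugaut \cite{HT}.

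The additional ingredient here is that $\mu_t$ moves by an exponentially small amount over a time $\ell$, even during the transfer of mass. On such windows, Girsanov's theorem preserves exponentially small probabilities up to a factor $1+\es$.

\subsection{Discussions on extension}

We do not treat the borderline case $W(b)=W(a)$, the sharp asymptotics when $H'(0)=0$, or the mean of $\tau$ in regimes 2 and 3. Apart from case 2(b), the full limit law in these regimes requires a complete branch; otherwise we obtain only the lower quantiles. Exits through saddles in landscapes with more than two wells, and non-reversible drifts, are also left open.

\section{Intermediate results}\label{s:int}

\subsection{Linear diffusions}

Write $\|f\|^2=\int f^2e^{-U/\eps}$ and $\En(f)=\eps\int|\nabla f|^2e^{-U/\eps}$. Let $O$ be bounded and open, and let $\Psi\in C^2(\R^d)$. We call $(O,\Psi)$ \emph{simple} if the critical points of $\Psi$ in $\overline O$ are non-degenerate and the number $j$ of local minimizers among them is $0$ or $1$. If $j=1$, this minimizer is denoted by $x_0$.

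\begin{lem}\label{gap}
Let $(O,\Psi)$ be simple. For small $\eps$ and $U$ close to $\Psi$ in $C^2_{\rm loc}$, we have $\lambda_{j+1}(O,U)\ge c>0$. If $j=1$ and $r>0$ is fixed, we also have
\begin{equation}\label{loc}
\int_{B_r(x_0)^c}f^2e^{-U/\eps}\le C\big(\En(f)+\eps\|f\|^2\big),\qquad f\in H^1_0(O).
\end{equation}
\end{lem}

If $U$ is close to $\Psi$, let $x^U$ be the critical point of $U$ near a non-degenerate critical point $x$ of $\Psi$. When $\Psi$ is a double well with saddle $z$, and $x_0$ is one of its minimizers, put
\[
k(U,x_0):=\frac{\beta^U}{2\pi}\sqrt{\frac{\det\nabla^2U(x_0^U)}{|\det\nabla^2U(z^U)|}}\;e^{-(U(z^U)-U(x_0^U))/\eps},
\]
where $-\beta^U$ is the negative eigenvalue of $\nabla^2U(z^U)$.

\begin{lem}\label{eig}
Let $(O,\Psi)$ be simple with $x_0\in O$, where $O$ is the interior of its closure. Let $U\to\Psi$ in $C^2_{\rm loc}$ along a sequence $\eps\to0$, and write $\lambda=\lambda(O,U)$.
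\begin{enumerate}
\item[(a)] $\eps\log\lambda\to-H_O$, where $H_O$ is the infimum of $\max\Psi-\Psi(x_0)$ over paths from $x_0$ to $\partial O$.
\item[(b)] If $\Psi=W$, $\overline O\subset\B$ and $\partial O$ is $C^2$, then, for small fixed $r$,
\[
\lambda\sim\int_{\partial O}|\nabla W|e^{-U/\eps}\dd S\Big/\int_{B_r(a)}e^{-U/\eps}.
\]
\item[(c)] If $\Psi$ is a double well and $O$ contains the closure of the well of $x_0$, then $\lambda\sim k(U,x_0)$.
\item[(d)] Let $\Psi=W$ and let $O$ be a basin domain. If $z^U=z+o(\sqrt\eps)$, then $\lambda\sim2k(U,a)$. If ${\rm dist}(z^U,O)\le C\sqrt\eps$, then $\lambda\le C'k(U,a)$.
\end{enumerate}
\end{lem}

Since the sequence is arbitrary, these estimates are uniform over compact families of limits $\Psi$ satisfying the hypotheses.

\subsection{Slowly varying drifts}

Once the flow $(\mu_t)$ is fixed, \eqref{sde} is a time-inhomogeneous Markov diffusion. Let $\Prob_{s,x}$ be its law when started from $x$ at time $s$.

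A \emph{trap of depth $h$} for $\Psi$ is a compact set $\Omega$ in which $\Psi$ has a single critical point $x_0$, and such that $w:=\Psi-\Psi(x_0)$ satisfies $0\le w\le h$ on $\Omega$ and $w=h$ on $\partial\Omega$. The next lemma does not use the particular form of $U_t$.

\begin{lem}\label{trap}
For every $\eta\in(0,h)$ there is $\kappa>0$ with the following property. If $|\nabla U_t-\nabla\Psi|\le\kappa$ on $\Omega$ for $t\in[s,s+T]$, then for small $\eps$, all $x\in\Omega$ and all $h'\in(0,h]$,
\begin{align*}
\Prob_{s,x}(X\text{ leaves }\Omega\text{ before }s+T)&\le(e^{w(x)/\eps}+T)\,e^{-(h-\eta)/\eps},\\
\Prob_{s,x}(X\text{ stays in }\Omega\text{ until }s+T,\ w(X_{s+T})\ge h')&\le(e^{w(x)/\eps-T}+1)\,e^{-(h'-\eta)/\eps}.
\end{align*}
\end{lem}

\begin{lem}\label{surv}
Let $s+\ell\le t\le e^{L/\eps}$, and suppose that $\Wass(\mu_v,\mu_{v'})=\es$ for $v,v'\in[s,t]$ with $|v-v'|\le2\ell$. Let $\tau_O$ be the first exit-time after $s$ from a bounded open set $O$, and put $S(v):=\Prob_{s,x}(\tau_O>v)$.
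\begin{enumerate}
\item[(a)] If $\lambda_1(O,U_s)\ge c$, then $S(s+\ell)=O(\omega)$.
\item[(b)] If $\lambda(O,U_v)=\es$ and $\lambda_2(O,U_v)\ge c$ on $[s,t]$, then for $v\in[s+\ell,t]$,
\begin{equation}\label{S}
S(v)=(1+\es)S(s+\ell)\exp\Big(-(1+\es)\int_s^v\lambda(O,U_{v'})\dd v'\Big)+O(\sqrt\omega).
\end{equation}
Moreover, let $U$ satisfy $\lambda_2(O,U)\geq c$ and $\|U-U_v\|_{C^1(\overline O)}=\es$. Uniformly over Borel sets $\Gamma\subset(0,\ell\wedge(t-v)]\times\partial O$,
\begin{equation}\label{window}
\Prob_{s,x}\big((\tau_O-v,X_{\tau_O})\in\Gamma\big)=(1+\es)S(v)\big[\Exp(\lambda(O,U))\otimes\varrho(O,U)\big](\Gamma)+O(\omega).
\end{equation}
\end{enumerate}
\end{lem}

\subsection{The coupling method}

Let $J=\{0\}$, with $\nu_0=\delta_a$ and $W_0=W$, or, under \ref{A4}, let $J=[0,\hat p]$ with $0<\hat p<\bar p$. Given $r_0>0$ and $p\in J$, we say that a time $s$ is \emph{$p$-localised} if $X_s$ can be coupled with a variable $Z\sim\nu_p$ so that $\Prob(|X_s-Z|>r_0)=\es$. The pair $(X_s,Z)$ is taken independent of the Brownian increments after $s$.

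\begin{lem}\label{coupling}
For every small $r_1>0$ there is $r_0\in(0,r_1)$ such that the following holds whenever $s$ is $p$-localised, $p\in J$.
\begin{enumerate}
\item[(a)] $\Prob(\sup_{s\le t\le s+5\ell}|X_t-Z|>r_1)=\es$.
\item[(b)] For $t\in[s+\ell,s+5\ell]$, we have $\Wass^2(\mu_t,\nu_p)\le C\eps$, and $\Prob(|X_t-Z|>r)=\es$ for each fixed $r>0$.
\item[(c)] If $s'$ is also $p$-localised, then $\Wass(\mu_t,\mu_{t'})=\es$ for $t\in[s+\ell,s+5\ell]$ and $t'\in[s'+\ell,s'+5\ell]$.
\end{enumerate}
The rates in the conclusions may depend on the rate in the hypothesis, but $C$ does not.
\end{lem}

We fix $r_1$ with $\overline B_{r_1}(a)\subset\D$, and the corresponding $r_0$. By \eqref{ldp}, some fixed time $t_0$ is $0$-localised. Together with (a), this gives
\begin{equation}\label{early}
\Prob(\tau\le3\ell)=\es .
\end{equation}

\subsection{Control of the law}

For $0<h<H^*$, the set $\Omega_h:=\{x\in\B:W(x)\le h\}$ is a trap of depth $h$ for $W$.

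\begin{prop}\label{one}
Let $0<h<h_1<H^*$. Then \eqref{frozen} holds, and $X$ stays in $\Omega_{h_1}$ during $[2\ell,e^{h/\eps}]$ with probability $1-\es$.
\end{prop}

\begin{prop}\label{two}
Assume \ref{A4}, and fix $J=[0,\hat p]$ and $L>0$. There are a time $T_J\le e^{L/\eps}$ and a step function $t\mapsto p_t\in J$ on $[2\ell,T_J]$, with $p_{2\ell}=0$ and jumps of size $\es$, such that either $T_J=e^{L/\eps}$ or $p_{T_J}=\hat p+\es$. On $[2\ell,T_J]$, for each small fixed $r$,
\[
\Wass^2(\mu_t,\nu_{p_t})\le C\eps,\qquad\mu_t(B_r(a_{p_t}))=1-p_t+\es,\qquad\mu_t(B_r(b_{p_t}))=p_t+\es,
\]
and $\Wass(\mu_t,\mu_{t'})=\es$ whenever $|t-t'|\le2\ell$.
\end{prop}

In this setting put $k_t^+:=k(U_t,a_{p_t})$ and $k_t^-:=k(U_t,b_{p_t})$. Then
\begin{equation}\label{rates}
\eps\log k_t^+=-H(p_t)+o(1),\qquad\eps\log\frac{k_t^-}{k_t^+}=W_{p_t}(b_{p_t})-W_{p_t}(a_{p_t})+o(1).
\end{equation}

\begin{prop}\label{mass}
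There is $\delta_0>0$ such that, if $|p_v-p_s|\le\delta_0$ for all $v\in[s,t]\subset[2\ell,T_J]$, then, with $\Lambda^\pm:=\int_s^tk_v^\pm\dd v$,
\begin{align}
1-p_t&=(1-p_s)e^{-(1+o(1))\Lambda^+}+O(\Lambda^-)+\es,\label{R+}\\
p_t&=p_se^{-(1+o(1))\Lambda^-}+O(\Lambda^+)+\es.\label{R-}
\end{align}
\end{prop}

\begin{lem}\label{expansion}
Let $V$ be $C^3$ near $a$. Take $t=2\ell$ and $p=0$ or, under \ref{A4}, take $t\in[2\ell,T_J]$ and $p=p_t$. As $(\eps,p)\to(0,0)$, locally uniformly in space,
\[
U_t=W+\eps G+pK+{\rm const}+o(\eps+p),\qquad\nabla U_t=\nabla W+o(\sqrt\eps)+O(p).
\]
Under \ref{A4}, it follows that
\begin{equation}\label{sharp}
k_t^+=k_\eps\exp\big(-H'(0)p_t/\eps+o(1+p_t/\eps)\big).
\end{equation}
\end{lem}

\section{Proofs of the main results}\label{s:pmain}

\subsection{Proof of Theorem~\ref{T1}}

\step1 We show that $H_\D<H^*$, assuming as we may that $H^*<\infty$. For small $\delta$, the collar $\{x\notin\D:{\rm dist}(x,\D)\le\delta\}$ is a compact subset of $\B\setminus\{a\}$. So $|\nabla W|\ge c>0$ on it. A flow line that starts in $\B$, close to a minimizer of $W|_{\partial\B}$, crosses this collar before reaching $\partial\D$. During the crossing $W$ decreases by at least $c\delta$. Hence $H_\D\le H^*-c\delta$.

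The flow line from a minimizer of $W|_{\partial\D}$ shows that $H_\D$ is also the constant of Lemma~\ref{eig}(a). Therefore $\eps\log\lambda_\eps\to-H_\D$.

\step2 Fix $h\in(H_\D,H^*)$ and put $T=e^{h/\eps}$. By Proposition~\ref{one} and \eqref{lip}, $\|U_t-U_{2\ell}\|_{C^1(\overline\D)}=\es$ on $[2\ell,T]$. The Rayleigh quotient then gives $\lambda(\D,U_t)=(1+\es)\lambda_\eps$. Lemma~\ref{gap}, \eqref{early} and \eqref{S} yield
\begin{equation}\label{expo}
\Prob(\tau>t)=(1+\es)e^{-(1+\es)\lambda_\eps t}+O(\sqrt\omega),\qquad0\le t\le T.
\end{equation}
In particular, $\Prob(\tau>T)=O(\sqrt\omega)$.

Apply \eqref{window} with $U=U_{2\ell}$ at the times $v=n\ell\in[3\ell,T]$. The measure $\Exp(\lambda_\eps)\otimes\varrho_\eps$ satisfies the same identity without errors, with $e^{-\lambda_\eps v}$ in place of $S(v)$. So its distance in total variation to the law of $(\tau,X_\tau)$ is at most
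\[
\es+\sum_n\lambda_\eps\ell\,\big|(1+\es)e^{-(1+\es)\lambda_\eps n\ell}-e^{-\lambda_\eps n\ell}\big|+O(T\sqrt\omega)=\es .
\]

\step3 The drift is bounded on $\D$ uniformly in $t\ge0$. So, from any point and at any time, the process leaves $\D$ within one unit of time with probability at least $e^{-C/\eps}$. Hence
\[
\Prob(\tau>T+i)\le C\sqrt\omega\,(1-e^{-C/\eps})^i,\qquad i\in\mathbb N .
\]
The times $t>T$ thus contribute at most $\sqrt\omega\,e^{C_n/\eps}$ to $\E\tau^n=\int nt^{n-1}\Prob(\tau>t)\dd t$. Integrating \eqref{expo} gives the moments, and Arrhenius' law follows.

\step4 For the exit-location, choose $H_\D<h<h_1<H^*\wedge\min_NW$. With probability $1-\es$ we have $\tau\in[3\ell,e^{h/\eps}]$ and, by Proposition~\ref{one}, $X_\tau\in\Omega_{h_1}$. This set is disjoint from $N$.

Item 3 follows from $\E\tau\sim1/\lambda_\eps$, Lemma~\ref{eig}(b), Lemma~\ref{expansion} and Laplace's method at $a$, where $G(a)=0$.\qed

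\subsection{Proof of Theorems~\ref{T2} and \ref{T4}}\label{s:T2}

In Steps 1--4 we assume $W(b)<W(a)$. We always take $L$ larger than $\max_JH$ and than any exponent $h$ under consideration. Put
\[
t_\eps(u):=\inf\{t\ge2\ell:p_t\ge u\},\qquad\Lambda(t):=\int_{2\ell}^tk_v^+\dd v .
\]

\step1 Fix $0<u<p_*$ and $\hat p>u$. We claim that $t_\eps(u)<T_J$ and
\begin{equation}\label{pL}
1-p_t=e^{-(1+o(1))\Lambda(t)}+\es,\qquad 2\ell\le t\le t_\eps(u).
\end{equation}
Consider first the times $t\le t_\eps(u)\wedge T_J$ for which $\Lambda(t)\le1-\log(1-u)$. By \eqref{rates}, the integral of $k^-$ over these times is $\es$. Cut them into a bounded number of intervals, on each of which $\Lambda$ increases by at most $\delta_0/4$.

On such an interval, \eqref{R+} shows that $p$ moves by at most $\delta_0/2$ as long as it has moved by at most $\delta_0$. Since the jumps of $p$ are $\es$, \eqref{R+} applies on the whole interval. Composing these relations gives \eqref{pL} for the times considered.

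It follows that $p$ reaches $u$ before $\Lambda$ reaches $1-\log(1-u)$. This happens before $T_J$, by \eqref{rates} and the choice of $L$ and $\hat p$. The claim is proved.

Now use $\mathrm dt=\mathrm d\Lambda/k_t^+$. By \eqref{rates} and \eqref{pL}, $1/k_t^+=\exp\big((H(1-e^{-\Lambda(t)})+o(1))/\eps\big)$. Laplace's principle gives
\begin{equation}\label{times}
\eps\log\big(t_\eps(u)-t_\eps(u')\big)\to\max_{[u',u]}H,\qquad0\le u'<u<p_* .
\end{equation}

\step2 For a transition domain, Lemma~\ref{eig}(c) gives $\lambda(\D,U_t)\sim k_t^+$. By \eqref{early}, \eqref{S} and \eqref{pL}, $\Prob(\tau\le t_\eps(u))\to u$. Hence $t_\eps(u-\delta)\le Q_\eps(u)\le t_\eps(u+\delta)$ for each small $\delta>0$ and small $\eps$. With \eqref{times}, this proves the first assertion of Theorem~\ref{T2}.

\step3 For small $\eps$, $p_t$ cannot cross a fixed interval $[u_1,u_2]\subset(0,p_*)$ downwards. To see this, we may assume $u_2-u_1\le\delta_0/2$. A crossing gives a time interval $[s,t]$ on which $p$ stays in $[u_1,u_2]$, going from $u_2$ to $u_1$, all up to errors $\es$. On it, $k^-/k^+=\es$.

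If $\Lambda^+\le1$, then \eqref{R+} gives $p_t\ge u_2-o(1)$, which is false. Otherwise, apply \eqref{R+} up to the time at which $\Lambda^+$ equals $1$. At that time $p$ exceeds $u_2$ by a fixed amount, which is again false.

Suppose now that the branch is complete with $p_*<1$, and take $\hat p>p_*$. The same argument with \eqref{R-} excludes upward crossings of intervals slightly to the right of $p_*$. So $T_J=e^{L/\eps}$ and, for each small $\delta$,
\begin{equation}\label{stick}
|p_t-p_*|\le2\delta\qquad\text{for }t_\eps(p_*-\delta)\le t\le e^{L/\eps}.
\end{equation}
Let $\D$ be a transition or basin domain. It is contained in $O=B_R\setminus\overline B_r(b_{p_*})$ for suitable $r,R$. For $h>H(p_*)$ and $\delta$ small, \eqref{S} and Lemma~\ref{eig}(c) applied to $O$ give
\begin{equation}\label{rest}
\Prob\big(\tau>t_\eps(p_*-\delta)+e^{h/\eps}\big)\to0 .
\end{equation}
For a transition domain, Step 2 and monotonicity in $u$ now show that $\eps\log Q_\eps(u)\to M(p_*)$ for $u\in[p_*,1)$. Thus, for any complete branch, the quantile function of $\eps\log\tau$ converges on $(0,1)$ to $M(\cdot\wedge p_*)$. This proves Theorem~\ref{T2}.

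\step4 Let $h$ be as in item 2 of Theorem~\ref{T4}. If $0<u<\mathsf p(h)$, continuity of $\mathsf p$ at $h$ implies $M(u)<h$, so $t_\eps(u)<e^{h/\eps}$. If $\mathsf p(h)<u<p_*$, then $M(u)>h$, so $t_\eps(u)>e^{h/\eps}$. By the absence of downward crossings, and by \eqref{stick} when $\mathsf p(h)=p_*$, we get $p_{e^{h/\eps}}\to\mathsf p(h)$. Proposition~\ref{two} gives item 2.

\step5 The first part of item 1 is Proposition~\ref{one}. Assume now \ref{A4} and $W(b)>W(a)$. As long as $p$ stays below a small fixed $\delta\le\delta_0$, we have $k^+/k^-=\es$. Given $t$ in this period, choose $s<t$ with $\int_s^tk^-=1/\eps$, or take $s=2\ell$ if there is no such time. In the latter case $p_s=0$.

In both cases \eqref{R-} gives $p_t=\es$. So $p$ never reaches $\delta$, $T_J=e^{L/\eps}$, and every time in $[2\ell,e^{L/\eps}]$ is $0$-localised. Since $t_0$ is also $0$-localised, Lemma~\ref{coupling} gives \eqref{frozen}.\qed

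\subsection{Proof of Theorem~\ref{T3}}

\step1 Let $W(b)>W(a)$. By Theorem~\ref{T4}, \eqref{frozen} holds for some $h>H(0)$. So Steps 2 and 3 of the proof of Theorem~\ref{T1} apply unchanged. Lemma~\ref{expansion} gives $k_{2\ell}^+\sim k_\eps$ and $z^{U_{2\ell}}=z+o(\sqrt\eps)$. Item 1 follows from Lemma~\ref{eig}(c) and (d).

\step2 Let $W(b)<W(a)$ and $g:=-H'(0)>0$. Fix $\delta\in(0,1)$. By \eqref{sharp} and \eqref{pL}, for each small enough $u_0>0$, for small $\eps$ and for $t\le t_\eps(u_0)$,
\[
(1-\delta)k_\eps e^{(1-\delta)g\Lambda(t)/\eps}\le\Lambda'(t)\le(1+\delta)k_\eps e^{(1+\delta)g\Lambda(t)/\eps}.
\]
Integration gives
\[
t_\eps(u_0)\le2\ell+(1-\delta)^{-2}T_\eps,\qquad1-e^{-(1+\delta)g\Lambda(t)/\eps}\le(1+\delta)^2\,t/T_\eps .
\]
By the second bound, $\Lambda(t)$ and $p_t$ remain $O(\eps)$ until time $(1+\delta)^{-3}T_\eps$, which therefore precedes $t_\eps(u_0)$. During this period $z^{U_t}=z+O(\sqrt\eps)$. So $\lambda(\D,U_t)\le Ck_t^+$ for both kinds of domain, and \eqref{S} gives
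\[
\Prob\big(\tau\le(1+\delta)^{-3}T_\eps\big)=O(\eps).
\]

Let $u<p_*$ be such that $H<H(0)$ on $(0,u]$, and take $u_0<u$. By \eqref{times}, $t_\eps(u)-t_\eps(u_0)=o(T_\eps)$. Since $\delta$ is arbitrary, $t_\eps(u)\sim T_\eps$. As $b_u\notin\overline\D$,
\[
\Prob(\tau\le t_\eps(u))\ge\mu_{t_\eps(u)}(\D^c)\ge u-o(1).
\]
This proves the first assertion of item 2. Case (a) follows by letting $u\uparrow1$ if $p_*=1$, and from \eqref{rest} with $H(p_*)<h<H(0)$ otherwise.

\step3 In case (b) we may assume $a<b$. By \eqref{K},
\[
K'(x)=F'(x-b)-F'(x-a)+F''(x-a)F'(a-b)/V''(a)<0 .
\]
Hence $H'(0)<0$. Also, $a_p$ and $b_p$ increase strictly near $p=0$, their derivatives there being the values of $-K'/W''$ at $a$ and $b$.

Fix a small $q>0$, so that the well of $b_q$ is deeper than $H(0)$, and fix $h\in(H(q),H(0))$. Put $s=t_\eps(2q)\sim T_\eps$. Let $Y$ be the linear diffusion with potential $W_q$, driven by $B$. We start it at time $s$ from $b_q$ if $X_s\ge b_q$, and from $a_q$ otherwise. Then $\Prob(Y_s\le X_s)\to1$ and $\Prob(Y_s=b_q)\to2q$.

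For each $\delta>0$, we have $\Prob(Y_t<Y_s-\delta)\to0$ uniformly in $t\in[s,s+e^{h/\eps}]$. For the starting point $b_q$, this is Lemma~\ref{trap}. For $a_q$, let $\Pi$ be the Gibbs measure of $Y$. Its invariance and monotonicity in the starting point bound the probability by $\Pi((-\infty,a_q-\delta))/\Pi((-\infty,a_q])$, which tends to $0$.

Take $R$ from \eqref{tail}. As long as $U_t'\le W_q'$ on $[-R,R]$, the comparison principle gives $X\ge Y$ outside an event of vanishing probability. Since $F'$ is strictly increasing and the moments are bounded, we then have, uniformly in $|x|\le R$,
\[
F'*\mu_t(x)\le(1-2q)F'(x-a_q)+2qF'(x-b_q)+o(1)\le F'*\nu_q(x)-c .
\]
This bound also holds at $t=s$. By continuity in $t$, the comparison persists until $s+e^{h/\eps}$.

By the linear Kramers law, $Y$ has entered $[b_q-\delta,\infty)$ by then, with probability tending to one. So $X$, which was near $a$ at time $t_0$, has passed through $b_q-\delta$. This point is outside $\D$ for small $\delta$. As $e^{h/\eps}=o(T_\eps)$, case (b) follows.

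\step4 Let $W(b)<W(a)$ and $H'(0)>0$. Then $M=H$ is strictly increasing near $0$, and Theorem~\ref{T2} covers transition domains. Let $\D$ be a basin domain.

Suppose $z_p\in\D$ for small $p>0$. We check that $C_p\subset\D$ for such $p$. Away from $z$, this follows from $C_0\setminus\{z\}\subset\D$. Near $z$, the set $C_p$ lies in a fixed acute cone with vertex $z_p$ and axis along the unstable direction. There $\partial\D$ is a graph over the stable space with arbitrarily small Lipschitz constant, so the cone stays in $\D$.

By Lemma~\ref{eig}(c), $\lambda(\D,U_t)\sim k_t^+$ while $p_t\in[\delta,u]$. While $p_t\le\delta$, we have $z^{U_t}=z_{p_t}+O(\sqrt\eps)$, and Lemma~\ref{eig}(d) gives $\lambda(\D,U_t)\le Ck_t^+$ with $C$ independent of the small number $\delta$. By \eqref{pL}, these latter times contribute $O(\delta)$ to the integral in \eqref{S}. So $\Prob(\tau\le t_\eps(u))\to u$, and we conclude as in Section~\ref{s:T2}.

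Suppose instead that $z_p\notin\overline\D$ for small $p>0$, and fix a small $u>0$. For $p\in[u,2u]$, the well of $a_p$ meets the exterior of $\D$. By Lemma~\ref{eig}(a), $\lambda(\D,U_t)/k_t^+\to\infty$ while $p_t\in[u,2u]$. Hence \eqref{S} and \eqref{pL} give $\Prob(\tau>t_\eps(2u))\to0$. Letting $u\to0$ yields the upper bound in Kramers' law. The lower bound follows from \eqref{early} and Proposition~\ref{one}, since $H^*=H(0)$.\qed

\section{Proofs of the intermediate results}\label{s:pint}

\subsection{The spectral gap: Proof of Lemma~\ref{gap}}

For a unit vector $n$ and $\tilde f=fe^{-U/2\eps}$, integration by parts gives
\[
\En(f)\ge\eps\int|\partial_nf|^2e^{-U/\eps}\ge\int\Big(\frac{|\partial_nU|^2}{4\eps}-\frac12\partial^2_{nn}U\Big)\tilde f^2 .
\]
Every point of $\overline O$ other than $x_0$ lies in a ball on which, for some $n$, either $|\partial_nU|\ge c$ or $\partial^2_{nn}U\le-c$. So $\En(f)\ge c'\|f\|^2$ for $f$ supported in such a ball.

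On a small ball $B_r(x_0)$, $U$ is uniformly convex. By the Brascamp--Lieb inequality, the same bound holds for $f$ supported there, provided that $\int fe^{-U/\eps}=0$.

Take a finite smooth partition $\sum\chi_i^2=1$ on $\overline O$, subordinate to these balls, with $\chi_0$ attached to $B_r(x_0)$ if $j=1$. Then
\[
\En(f)=\sum_i\En(\chi_if)-\eps\sum_i\big\||\nabla\chi_i|f\big\|^2\ge\En(\chi_0f)+c'\sum_{i\ne0}\|\chi_if\|^2-C\eps\|f\|^2 .
\]
This gives \eqref{loc}. It also gives $\En(f)\ge\frac{c'}2\|f\|^2$ on a subspace of codimension at most $j$. The min-max principle concludes.\qed

\subsection{The principal eigenvalue: Proof of Lemma~\ref{eig}}

Normalise $\Psi(x_0)=U(x_0^U)=0$. Let $I$ be the integral of $e^{-U/\eps}$ over a small fixed ball $B_0$ around $x_0$. Then $I\sim(2\pi\eps)^{d/2}(\det\nabla^2\Psi(x_0))^{-1/2}$. Extend the principal eigenfunction $\phi\ge0$ by zero, and normalise it by $\|\phi\|^2=I$. Let $\Sigma_h$ be the component of $\{\Psi<h\}$ containing $x_0$.

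\step1 If $0<h<h'<H_O$, a test function equal to $1$ on $\Sigma_h$ and supported in $\Sigma_{h'}\subset O$ gives $\lambda\le e^{-(h-o(1))/\eps}$. By \eqref{loc}, $\int_{B_0}\phi^2e^{-U/\eps}\sim I$.

If $h>H_O$, then $\Sigma_h$ contains a ball outside $\overline O$. Choose a connected smooth open set $O'\Subset\Sigma_h$ containing $B_0$ and a ball on which $\phi=0$. The Poincar\'e inequality in $O'$ gives
\[
I/2\le\int_{O'}\phi^2\dd x\le C\int_{O'}|\nabla\phi|^2\dd x\le e^{(h+o(1))/\eps}\lambda I .
\]
This proves (a).

\step2 Let $O'\Subset\{\Psi<H_O\}$ be connected, smooth and open. By (a), $\int_{O'}|\nabla\phi|^2\dd x=\es$. So $\phi$ is within $\es$ of a constant in $H^1(O')$, and hence in $L^2$ of any compact $C^1$ piece of hypersurface in $O'$. The constant is $1+o(1)$ if $B_0\subset O'$. It can be taken to be $0$ if $O'$ contains a ball outside $\overline O$.

The lower bounds below use the Cauchy--Schwarz inequality along segments:
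\begin{equation}\label{slice}
\eps\int_{\zeta_1}^{\zeta_2}|\partial_\zeta\phi|^2e^{-U/\eps}\dd\zeta\ge\frac{\eps\,(\phi(\zeta_2)-\phi(\zeta_1))^2}{\int_{\zeta_1}^{\zeta_2}e^{U/\eps}\dd\zeta}.
\end{equation}
We then integrate in the transverse variable. The resulting weights, once normalised, have densities at most $e^{o(1)/\eps}$. So the endpoint values of $\phi$ may be replaced by the constants above.

\step3 We prove (b). Put $g=|\nabla W|$, which is positive on $\partial O$. Use the coordinates $x=y-\zeta n(y)$, with $y\in\partial O$, $0\le\zeta\le r$ and $n$ the outer normal. At a minimizer of $W|_{\partial O}$ we have $\nabla W=gn$, because the flow line from that point tends to $a$ without meeting $\partial O$ again.

Fix $\delta>0$. For a small neighbourhood $\Gamma\subset\partial O$ of the minimizers and small $r$, the Jacobian is $1+O(\delta)$ on $\Gamma\times[0,r]$, and
\[
U(y,\zeta)=U(y,0)-(1+O(\delta))g(y)\zeta .
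\]
For the lower bound, shrink $\Gamma$ so that $W<H_O$ on $\overline\Gamma\times\{r\}$. Step 2 gives
\[
\lambda I\ge(1-O(\delta)-o(1))\int_{\partial O}ge^{-U/\eps}\dd S,
\]
since $\partial O\setminus\Gamma$ contributes a negligible part of this integral.

For the upper bound, shrink $r$ instead, so that $W\ge H_O+c$ on $(\partial O\setminus\Gamma)\times[0,r]$. Take $f=1-\chi(\zeta)e^{-g(y)\zeta/\eps}$, where $\chi$ is a cutoff equal to $1$ near $0$ and to $0$ beyond $r$. Then $\|f\|^2\ge(1-o(1))I$. The normal derivative contributes $(1+O(\delta)+o(1))\int_{\partial O}ge^{-U/\eps}\dd S$ to $\En(f)$, and the tangential derivatives contribute a negligible amount. Letting $\delta\to0$ proves (b).

\step4 We prove (c). Take orthonormal coordinates $(\zeta,y)$ centred at $z^U$, in which $\nabla^2\Psi(z)={\rm diag}(-\beta,A_\perp)$ and the well of $x_0$ lies on the side $\zeta<0$. In a small box $\{|\zeta|\le r,\ |y|\le\rho\}$,
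\begin{equation}\label{taylor}
U=U(z^U)-\tfrac\beta2\zeta^2+\tfrac12A_\perp[y]+O(\delta)(\zeta^2+|y|^2).
\end{equation}
For the lower bound, take $\rho\ll r$. The faces $\zeta=-r$ and $\zeta=r$ then lie in the two wells, where the constants of Step 2 are $1+o(1)$ and $0$. By \eqref{slice},
\[
\lambda I\ge(1-O(\delta)-o(1))\,\eps\sqrt{\frac\beta{2\pi\eps}}\;\frac{(2\pi\eps)^{(d-1)/2}}{\sqrt{\det A_\perp}}\,e^{-U(z^U)/\eps}.
\]
The right-hand side is $(1-O(\delta)-o(1))k(U,x_0)I$.

For the upper bound, take $r\ll\rho$ and then $\eta$ small. The set $\{\Psi<\Psi(z)+2\eta\}$ avoids the lateral faces of the box. Outside the box it splits into two parts, one near each well. Let $f=1$ on the part containing $x_0$, let $f=0$ on the other part, and in the box let
\[
f=\int_\zeta^re^{-\beta v^2/2\eps}\dd v\Big/\int_{-r}^re^{-\beta v^2/2\eps}\dd v .
\]
Multiply $f$ by a cutoff between the levels $\Psi(z)+\eta$ and $\Psi(z)+2\eta$. The result lies in $H_0^1(O)$, and its squared norm is at least $(1-o(1))I$. The cutoff has negligible energy, and \eqref{taylor} gives the matching upper bound.

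\step5 We prove (d). Near $z$, $\partial O$ is the stable manifold of $z$. So in a small box $O=\{\zeta<\psi(y)\}$, with $\psi\in C^1$ and $|\nabla\psi|\le\delta$.

In the first case $\psi(0)=o(\sqrt\eps)$. In the second case $\psi(0)\ge-C\sqrt\eps$. As only a test function is needed there, we may lower $\psi$ by a constant and assume $|\psi(0)|\le C\sqrt\eps$.

Replace $\zeta$ by $\zeta-\psi(y)$. This preserves volume and changes the norms of gradients by a factor $1+O(\delta)$. It adds an error $O(\psi(0)^2/\delta)$ to \eqref{taylor}, which is $o(\eps)$ in the first case and $O(\eps)$ in the second. Repeat Step 4 on $-r\le\zeta\le0$, with boundary value $0$ at $\zeta=0$. The Gaussian integral in $\zeta$ is halved, and both assertions follow.\qed

\subsection{Slowly varying drifts: Proof of Lemmas~\ref{trap} and \ref{surv}}

\begin{proof}[Proof of Lemma~\ref{trap}]
Let $\vartheta=1-\eta/(2h)$ and $\Phi=e^{\vartheta w/\eps}$. On $\Omega$,
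\[
\mathcal L_t\Phi\le\frac\vartheta\eps\Big(C\eps+\kappa|\nabla\Psi|-(1-\vartheta)|\nabla\Psi|^2\Big)\Phi .
\]
On $\{w\ge\eta/4\}$, $|\nabla\Psi|$ is bounded below. So the right-hand side is at most $-\Phi$ there, for small $\kappa$ and $\eps$. It follows that $\mathcal L_t\Phi\le-\Phi+e^{\eta/2\eps}$ on all of $\Omega$.

Apply It\^o's formula to $\Phi(X_t)$ and to $e^{t-s}\Phi(X_t)$, stopped on $\partial\Omega$. Both bounds follow from Markov's inequality, since $\vartheta h'\ge h'-\eta/2$ for $h'\le h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{surv}]
\step1 Suppose that $|\nabla U_v-\nabla U|\le\delta:=e^{-c/\eps}$ on $O$ during a time interval of length at most $2\ell$. Let $P$ and $P'$ be the laws, on this interval, of $X$ and of the linear diffusion with potential $U$. Both have the same starting point and are stopped on leaving $O$.

By Girsanov's theorem, the density of either law with respect to the other has $L^{1/\delta}$ norm at most $\exp(\delta\ell/2\eps)=1+\es$. H\"older's inequality gives $P(E)\le(1+\es)P'(E)^{1-\delta}$ for every event $E$, and the same with $P,P'$ exchanged. If $P'(E)\ge\omega^2$, then $P'(E)^{-\delta}=1+\es$. Otherwise $P(E)\le\omega$. Therefore
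\begin{equation}\label{girs}
P(E)=(1+\es)P'(E)+O(\omega).
\end{equation}

\step2 Let $(P'_v)$ be the killed semigroup with potential $U$. Girsanov's theorem, applied now with respect to Brownian motion, and the Cauchy--Schwarz inequality give $\|P_1'f\|_\infty\le e^{C/\eps}\|f\|$. So, for $|f|\le1$, the part of $P'_\ell f$ carried by eigenvalues at least $c$ is bounded by $e^{C'/\eps-c(\ell-1)}\le\omega$. With \eqref{girs}, this proves (a).

Under the hypotheses of (b), the same bound shows that the killed law at time $\ell$ is a multiple of the quasi-stationary distribution, up to $O(\omega)$ in total variation, whatever the starting point. Apply the Markov property at time $v-\ell$. Then apply \eqref{girs} both to the event in \eqref{window} and to $\{\tau_O>v\}$. This gives \eqref{window}.

\step3 Taking $U=U_v$ in \eqref{window}, we obtain, for $0\le v'\le\ell\wedge(t-v)$,
\[
S(v+v')=S(v)\big(1-(1+\es)\lambda(O,U_v)v'\big)+O(\omega).
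\]
By the Rayleigh quotient, $\lambda(O,U_v)$ varies by a factor $1+\es$ over such a step. Iterating over at most $e^{L/\eps}$ steps gives \eqref{S}.
\end{proof}

\subsection{The coupling estimate: Proof of Lemma~\ref{coupling}}

\step1 Let $Z\sim\nu_p$ and $\xi\in L^2$, and let primes denote independent copies. Put
\[
\mathcal Q(\xi):=\E\,\nabla^2V(Z)[\xi]+\tfrac12\E\,\nabla^2F(Z-Z')[\xi-\xi'] .
\]
With $\bar\xi=\E[\xi\,|\,Z]$, the cross terms vanish and
\[
\mathcal Q(\xi)=\mathcal Q(\bar\xi)+\E\,\nabla^2W_p(Z)[\xi-\bar\xi].
\]
For $p>0$, $\mathcal Q(\bar\xi)$ is the Hessian of $E_p$ evaluated at the two values of $\bar\xi$. For $p=0$, it is $\nabla^2V(a)[\bar\xi]$. By \eqref{hess} and compactness, there is $c_0>0$ such that $\mathcal Q(\xi)\ge2c_0\E|\xi|^2$ for all $p\in J$.

Let $Y,\tilde Y$ have laws $\mu,\tilde\mu$ with bounded moments. Put $\xi=Y-\tilde Y$ and $q=\Prob(|Y-Z|\vee|\tilde Y-Z|>r_1)$. Since $\nabla F$ is odd,
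\begin{equation}\label{mono}
\begin{aligned}
&\E\big\langle\xi,\nabla(V+F*\mu)(Y)-\nabla(V+F*\tilde\mu)(\tilde Y)\big\rangle\\
&\quad=\E\langle\xi,\nabla V(Y)-\nabla V(\tilde Y)\rangle+\tfrac12\E\langle\xi-\xi',\nabla F(Y-Y')-\nabla F(\tilde Y-\tilde Y')\rangle\\
&\quad\ge c_0\E|\xi|^2-C\sqrt q .
\end{aligned}
\end{equation}
To justify the last line, compare with $\mathcal Q(\xi)$. On the event where $Y,\tilde Y$ are within $r_1$ of $Z$ and $Y',\tilde Y'$ are within $r_1$ of $Z'$, continuity of the Hessians bounds the difference by $c_0\E|\xi|^2$ if $r_1$ is small. The complementary event contributes $O(\sqrt q)$ by the Cauchy--Schwarz inequality.

\step2 Around $a_p$, and around $b_p$ in the double-well case, choose traps for $W_p$ of a common depth $h$, contained in the balls of radius $r_1$. By \eqref{lip}, there is $\kappa>0$ such that Lemma~\ref{trap} applies with $\eta=h/4$ as long as $\Wass(\mu_t,\nu_p)\le\kappa$. Choose $r_0<\kappa/2$ so small that the balls of radius $r_0$ lie in the traps and $w\le h/4$ on them. All these choices are uniform in $p\in J$.

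Let $\varphi(t)=\E|X_t-Z|^2\ge\Wass^2(\mu_t,\nu_p)$. Then $\varphi(s)\le r_0^2+\es<\kappa^2/2$. Until $s+5\ell$, and as long as $\varphi\le\kappa^2$, Lemma~\ref{trap} keeps $X$ in the trap of $Z$ with probability $1-\es$. Since $\nabla W_p(Z)=0$, It\^o's formula and \eqref{mono} with $\tilde Y=Z$ give
\[
\varphi'\le-2c_0\varphi+2d\eps+\es .
\]
So $\varphi$ never reaches $\kappa^2$, which proves (a). Moreover, $\varphi\le2d\eps/c_0$ on $[s+\ell/2,s+5\ell]$.

From time $s+\ell/2$ on, Lemma~\ref{trap} thus applies with arbitrarily small $\eta$. Its second bound, with $T\ge\ell/2$, completes the proof of (b).

\step3 By (a), each of $X_{t-\ell/2}$ and $X_{t'-\ell/2}$ is coupled with a variable of law $\nu_p$. Glue the two couplings along this variable. Then run the two processes for a time $\ell/2$ with a common Brownian motion, each with its own time-dependent drift.

By (a) and \eqref{mono}, their mean square distance satisfies $\varphi'\le-2c_0\varphi+\es$. At the end it is at most $Ce^{-c_0\ell}+\es$, which proves (c).\qed

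\subsection{Control of the law: Proof of Propositions~\ref{one}, \ref{two} and \ref{mass}}

\begin{proof}[Proof of Proposition~\ref{one}]
Choose $h'\in(0,h)$ with $\Omega_{h'}\subset B_{r_0}(a)$, and choose $\eta<(h'/2)\wedge(h_1-h)$. Put $s=t_0+\ell$. By Lemma~\ref{coupling}, $X_s\in\Omega_{h'/2}$ with probability $1-\es$, and $\Wass^2(\mu_v,\delta_a)\le C\eps$ on $[s,s+4\ell]$.

Suppose that this last bound holds on $[s,t]$, with $t\le e^{h/\eps}$. Apply Lemma~\ref{trap} in $\Omega_{h_1}$ from time $s$. It shows that $X$ stays in $\Omega_{h_1}$ until $t$ with probability $1-\es$, and that each time in $[s,t]$ is $0$-localised. The rates do not depend on $t$.

Lemma~\ref{coupling}(b) then extends the bound to $[s,t+5\ell]$, with the same $C$. By induction it holds until $e^{h/\eps}$. The second estimate in \eqref{frozen} follows from Lemma~\ref{coupling}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
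Let $s\le e^{L/\eps}$ be $p$-localised with rate $c_1$. By Lemma~\ref{coupling}, on $[s+\ell,s+5\ell]$ the law varies by $\es$ and lies within $C\sqrt\eps$ of $\nu_p$.

Take $R$ from \eqref{tail} and a fixed $r_2\ll r_0$. The closure of
\[
O=B_R\setminus\big(\overline B_{r_2}(a_p)\cup\overline B_{r_2}(b_p)\big)
\]
contains no local minimizer of $W_p$. By Lemmas~\ref{gap} and \ref{surv}(a), $X$ visits one of the two small balls during $[s+\ell,s+2\ell]$, except with probability $e^{-1/\eps}+O(\omega)$. By Lemma~\ref{trap} and the strong Markov property,
\[
\mu_{s+3\ell}\big(B_{r_0/2}(a_p)\cup B_{r_0/2}(b_p)\big)\ge1-e^{-c_2/\eps}.
\]
The rate $c_2$ depends on $r_0$, $r_2$ and $J$, but \emph{not} on $c_1$.

Put $p'=\mu_{s+3\ell}(B_{r_0/2}(b_p))$. By Lemma~\ref{coupling}(b), $p'=p+\es$. If $p'\in J$, define the new variable $Z$ to be $b_{p'}$ when $X_{s+3\ell}\in B_{r_0/2}(b_p)$, and $a_{p'}$ otherwise. This shows that $s+3\ell$ is $p'$-localised with rate $c_2$.

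Fix $c_1\le c_2$ for which $t_0$ is $0$-localised. By induction, $s_n=t_0+3n\ell$ is $p^{(n)}$-localised with rate $c_1$, until $p^{(n)}$ exceeds $\hat p$ or the time horizon is reached. Set $p_t=p^{(n)}$ on $[s_n+\ell,s_{n+1}+\ell)$. The intervals $[s_n+\ell,s_n+5\ell]$ overlap, so all the assertions follow from Lemma~\ref{coupling}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
Fix a small $r$. Cover $J$ by finitely many relatively open intervals, on each of which $a_p$ and $b_p$ stay within $r/2$ of two fixed points. Choose $\delta_0$ so that each subinterval of $J$ of length at most $2\delta_0$ lies in one of them. Let $B^a$ and $B^b$ be the corresponding closed balls of radius $r$, and put $O^+=B_R\setminus B^b$ and $O^-=B_R\setminus B^a$.

By Lemma~\ref{eig}(c), $\lambda(O^\pm,U_v)\sim k_v^\pm$. By Lemma~\ref{trap}, a particle started in $B^a$ leaves $O^+$ within a time $\ell$ only with probability $\es$. So \eqref{S} gives
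\[
\Prob_{v,x}(\tau_{O^+}>t)=\exp\Big(-(1+o(1))\int_v^tk^+\Big)+\es,\qquad x\in B^a,\ v\in[s,t].
\]
The analogous formula holds for $B^b$, $O^-$ and $k^-$.

Up to an event of probability $\es$, $X$ stays in $B_R$, and both $X_s$ and $X_t$ lie in $B^a\cup B^b$. There are then two ways to have $X_t\in B^a$.

The first is that $X_s\in B^a$ and $X$ avoids $B^b$ until $t$. This has probability $(1-p_s)e^{-(1+o(1))\Lambda^+}+\es$. The second requires that $X$ visits $B^b$ during $[s,t]$ and afterwards leaves $O^-$ before $t$. By the strong Markov property, this has probability at most $2\Lambda^-+\es$. This proves \eqref{R+}, and \eqref{R-} is symmetric.
\end{proof}

\subsection{The first-order correction: Proof of Lemma~\ref{expansion}}

Put $y=x-a$, and write $\langle\!\langle f\rangle\!\rangle=\int_{B_r(a)}f\dd\mu_t$ for a small fixed $r$. By Lemma~\ref{coupling} and Proposition~\ref{two},
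\[
\langle\!\langle1\rangle\!\rangle=1-p+\es,\qquad\langle\!\langle|y|^2\rangle\!\rangle\le C(\eps+p^2).
\]
Moreover, as $p\to0$, the mass outside any fixed neighbourhood of $\{a,b\}$ is $\es$. So Taylor remainders that are $o(|y|^2)$ integrate to $o(\eps+p)$. When \ref{A4} is not assumed, all terms involving $b$ are absent.

For $f\in C_c^\infty$, apply It\^o's formula over a unit time interval containing $t$. The law varies by $\es$ on this interval, so $\int\mathcal L_tf\dd\mu_t=\es$. Taking for $f$ cutoffs of $y_i$ and of $y_iy_j$, we obtain
\begin{equation}\label{mom}
\langle\!\langle\nabla U_t\rangle\!\rangle=\es,\qquad\langle\!\langle y\otimes\nabla U_t+\nabla U_t\otimes y\rangle\!\rangle=2\eps(1-p){\rm Id}+\es .
\end{equation}

In the first identity, the interaction of $B_r(a)$ with itself cancels because $\nabla F$ is odd. With $\Sigma=\langle\!\langle y\otimes y\rangle\!\rangle$, what remains is
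\begin{equation}\label{mean}
\nabla^2V(a)\langle\!\langle y\rangle\!\rangle+\tfrac12\nabla\big[\tr(\Sigma\nabla^2V)\big](a)+p\nabla F(a-b)=o(\eps+p).
\end{equation}
In particular, $\langle\!\langle y\rangle\!\rangle=O(\eps+p)$.

In the second identity, expand $\nabla U_t$ at $a$. We have $\nabla U_t(a)\to0$, and $\nabla^2U_t\to\nabla^2W$ locally uniformly. So $A\Sigma+\Sigma A=2\eps\,{\rm Id}+o(\eps+p)$. Since $A$ is positive definite, this and \eqref{mean} give
\[
\Sigma=\eps A^{-1}+o(\eps+p),\qquad\langle\!\langle y\rangle\!\rangle=\eps m-p\nabla^2V(a)^{-1}\nabla F(a-b)+o(\eps+p).
\]

Insert these values into the Taylor expansion
\begin{align*}
F*\mu_t(x)={}&(1-p)F(x-a)-\nabla F(x-a)\cdot\langle\!\langle y\rangle\!\rangle+\tfrac12\tr\big(\Sigma\nabla^2F(x-a)\big)\\
&+pF(x-b)+o(\eps+p).
\end{align*}
By \eqref{K} and \eqref{G}, this is the claimed expansion of $U_t$. A first-order expansion of $\nabla F$ gives that of $\nabla U_t$.

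Finally, for $x\in\{a,z\}$, non-degeneracy gives
\[
U_t(x^{U_t})=U_t(x)+O(|\nabla U_t(x)|^2)=U_t(x)+o(\eps+p).
\]
The barrier of $U_t$ is therefore $H(0)+\eps G(z)+pH'(0)+o(\eps+p)$. The Hessians at the critical points converge to those of $W$, and \eqref{sharp} follows.\qed

\end{document}
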